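\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theointr}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\s{\mathfrak{s}}
\def\kk{\mathfrak{k}}\def\rr{\mathfrak{r}}\def\zz{\mathfrak{z}}
\def\sl{\mathfrak{sl}}\def\gl{\mathfrak{gl}}
\def\LL{\mathcal{L}}\def\UU{\mathcal{U}}\def\XX{\mathcal{X}}\def\CC{\mathcal{C}}
\def\eps{\epsilon}\def\la{\lambda}\def\si{\sigma}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sp}{Sp}

\title{Arithmeticity of braid groups in Hecke algebras with free parameters}
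\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the image of a generalized braid group in the irreducible representations of its Hecke algebra. One suitable relation among the parameters forces this image to contain an elementary congruence subgroup over its ring of traces, even when the other parameters are indeterminates. We prove this, outside explicit families of representations, in type $B_n$ for generic $q$ with a unipotent special generator, and for the groups $G(d,p,n)$ when $q$ is a root of unity of order other than $1,3,4,6$ and $n$ is large enough. We also treat the exceptional groups of rank at least $6$ when $q=-1$.

\section{Introduction}

Let $W$ be a finite pseudo-reflection group, $B$ its braid group and $H$ its Hecke algebra \cite{BMR}. An irreducible representation $D$ of $H$ provides a linear group $\Gamma\subset\GL(D)$, the image of $B$. For generic parameters, Marin computed the Zariski closure of $\Gamma$ \cite{IH2,IH3}. Its topological closure in the unitary Jones representations is found in \cite{FLW}, and its analogue over finite fields is studied in \cite{BMM}.

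Much less is known about $\Gamma$ itself. The Burau representation has arithmetic image at $-1$ by A'Campo \cite{AC}, and at a root of unity of order $e$ on more than $2e$ strands by Venkataramana \cite{Ve2}; see also \cite{Mc}. These results concern reflection representations, with all parameters roots of unity. Here we consider representations of unbounded complexity, with parameters that may be transcendental.

Let $\Gamma\subset\GL(D)$ be finitely generated and irreducible. Suppose that its Zariski closure has Lie algebra $\g$ or $\g\oplus\C$, with $\g$ simple. Let $R$ be the ring generated by the traces of $\Ad\Gamma$ on $\g$, and $k$ its field of fractions. The $x\in\g$ such that $\ad x$ lies in the $k$-span of $\Ad\Gamma$ make up a $k$-form $\g_k$ of $\g$ \cite{Vi}. We say that $\Gamma$ is of \emph{arithmetic type} if $\g_k$ has $k$-rank at least $2$ and if, for every nilpotent $x\in\g_k$, there is a nonzero ideal $\mathfrak a$ of $R$ such that
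$$\exp(\mathfrak a x)\subset\Gamma .$$
When $k$ is a number field, $\Ad\Gamma$ is then an $S$-arithmetic group, where $S$ consists of the infinite places and those at which $R$ is unbounded. Indeed, in $k$-rank at least $2$, congruence subgroups of opposite maximal unipotent subgroups generate a subgroup of finite index \cite{Va,Ti,Ra}.

Let $B_n=\langle\si_1,\dots,\si_{n-1}\rangle$ be the usual braid group, and $\widehat B_n=\langle\tau,B_n\rangle$ the Artin group of type $B_n$. The affine braid group $\widetilde B_n=\langle\si_0,\dots,\si_{n-1}\rangle$ is the normal closure of $\si_1$ in $\widehat B_n$. All our representations satisfy
\begin{equation}\label{hecke}(\si_i-q)(\si_i+1)=0.\end{equation}

We first take $q$ transcendental, and let $\widehat H_n$ be the Hecke algebra of type $B_n$ in which $(\tau-1)^2=0$. Its simple modules $D^{(\mu,\nu)}$ are labelled by the pairs of partitions $\mu\subset\nu$ with $|\mu|+|\nu|=n$.

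\begin{theointr}\label{th1}
If $q$ is transcendental and $|\mu|\geq2$, the image of $\widehat B_n$ in $\GL(D^{(\mu,\nu)})$ is of arithmetic type, with $k=\Q(q+q^{-1})$.
\end{theointr}

By specialization, each of these families has $S$-arithmetic image for all but finitely many algebraic values of $q$.

We next let $q$ be a root of unity of order $e$, and leave the other parameters free. The braid group of $G(d,p,n)$ is virtually generated by its center and by the image of $\widetilde B_n$ \cite{BMR}. A statement about $\widetilde B_n$ thus covers the whole infinite series, with arbitrary complex parameters for the pseudo-reflections.

Let $H_n$ be the Hecke algebra of $\mathfrak S_n$. Its simple modules $D^\la$ are labelled by the $e$-regular partitions. We call $D^\la$ a \emph{Wenzl module} if $\la_1-\la_l+l\leq e$, where $l$ is the number of rows \cite{We}. We call it \emph{exterior} if it occurs in the Specht module of a hook. Whatever $n$ is, at most $2^e+n$ simple modules are of one of these two kinds.

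\begin{theointr}\label{th2}
Let $e\notin\{1,3,4,6\}$ and $n\geq e+4$. Let $D$ be an irreducible complex representation of $\widetilde B_n$ satisfying \eqref{hecke}, with $\dim D>1$. If $e\neq2$, assume that its restriction to $H_n$ has a composition factor which is neither Wenzl nor exterior. Then the image of $\widetilde B_n$ is of arithmetic type.
\end{theointr}

For instance, the hypothesis holds for the generic principal series, whose restriction to $H_n$ is the regular representation. For $q=-1$ there is no hypothesis on $D$, and the remaining irreducible groups of rank at least $6$ behave in the same way.

\begin{theointr}\label{th3}
Let $W$ be of type $E_6$, $E_7$, $E_8$ or $G_{34}$, and $q=-1$. In every irreducible representation of the Hecke algebra of dimension greater than $1$, the braid group has arithmetic image.
\end{theointr}

We do not treat the orders $e=3,4,6$, nor the modules excluded above. We say nothing about fully generic parameters either. There even the injectivity of $B\to H^\times$ is open in general; it holds for $B_4$ by \cite{BBB}.

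The proofs rest on a local-to-global principle, proved in \S2. To a higher rank subgroup $S$ whose root groups essentially lie in $\Gamma$, we attach a Lie algebra of logarithms of elements of $\Gamma$, and we give criteria for $\Gamma$ to normalize it. This extends the commutator argument of Tits \cite{Ti}, and is related to Nori's question on overgroups of lattices \cite{CV}. It then suffices to find $S$ on a bounded number of strands. The basic computation is in \S3, and the theorems are proved in \S\S4--6. The last section also applies the method to surface braid groups and mapping class groups.

\section{Seeds and their hulls}

We fix a finite-dimensional complex vector space $D$, a subgroup $\Gamma\subset\GL(D)$, and a subring $A\subset\C$ with field of fractions $F$.

\subsection{Full elements}

Let $\LL$ be the set of nilpotent $x\in\gl(D)$ with $\exp(Ax)\subset\Gamma$. The $F$-multiples of elements of $\LL$ are called \emph{full}. A \emph{nil algebra} is a Lie subalgebra of $\gl(D)$ made of nilpotent elements.

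\begin{lemma}\label{nil}
There is an integer $N_0>0$, depending only on $\dim D$, with the following property. If $U\subset\GL(D)$ is a unipotent group and $\mathfrak l$ is the Lie ring generated by $\log U$, then $N_0\mathfrak l\subset\log U$. Consequently, if $\mathfrak u$ is a nil algebra, $N_0$ times the Lie ring generated by $\LL\cap\mathfrak u$ lies in $\LL$, and the full elements of $\mathfrak u$ form a Lie algebra over $F$.
\end{lemma}
\begin{proof}
This is classical, see \cite[ch.~6]{Se}. Let $\mathfrak l_j$ be spanned by the brackets of length at least $j$. For $y\in\mathfrak l_j$, a product of group commutators gives $u\in U$ with $\log u-y\in c^{-1}\mathfrak l_{j+1}$. Then $\log(u^{-M}\exp(My))\in(M/c')\mathfrak l_{j+1}$ for all integers $M$, where $c,c'$ depend only on $\dim D$. One concludes by descending induction on $j$. For the consequence, note that the Lie ring generated by $\LL\cap\mathfrak u$ is an $A$-module.
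\end{proof}

A \emph{seed} is an absolutely almost simple $F$-group $S$ of $F$-rank at least $2$, acting nontrivially on $D$, with a maximal split torus $T$ whose root spaces in the $F$-Lie algebra $\s$ are full. For a nonzero weight $\alpha$ of $T$ in $\gl(D)$, let $\Lambda_\alpha$ be the group generated by the elements of $\LL$ of weight $\alpha$. Put
$$\Lambda_0=\sum_{\alpha\neq0}[\Lambda_\alpha,\Lambda_{-\alpha}],\qquad\Lambda=\bigoplus_\alpha\Lambda_\alpha,\qquad\h=F\Lambda .$$
For $\alpha\neq0$, the space $\h_\alpha=F\Lambda_\alpha$ consists of all the full elements of weight $\alpha$. We call $\h$ the \emph{hull} of the seed. Its dimension over $F$ may be infinite.

\begin{prop}\label{hull}
There is a nonzero $a\in A$ with $a[\Lambda,\Lambda]\subset\Lambda$. The hull is a perfect Lie algebra containing $\s$.
\end{prop}
\begin{proof}
Write $X\preceq Y$ if $aX\subset Y$ for some nonzero $a\in A$. Two weight spaces with linearly independent weights lie in a common nil algebra. Hence
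\begin{equation}\label{indep}[\Lambda_\alpha,\Lambda_\beta]\preceq\Lambda_{\alpha+\beta}\quad\text{for $\alpha,\beta$ independent.}\end{equation}

By \cite[7.2]{BT1}, $S$ contains a split almost simple subgroup $S_0$ with maximal torus $T$. Let $x_\beta,h_\beta$ be its root vectors and coroots. Fix $\alpha\neq0$, and put $\Omega=\sum\ad x_\beta\ad x_{-\beta}$, summed over the roots not proportional to $\alpha$. For a Hermitian product in which $x_{-\beta}$ is adjoint to $x_\beta$, the operator $\Omega$ is non-negative, and its kernel is killed by all these $x_\beta$. They generate the Lie algebra of $S_0$, because its root system is irreducible of rank at least $2$. So $\Omega$ is invertible on the weight space of $\alpha$, and its inverse is a rational polynomial in $\Omega$. By \eqref{indep} we have $\Omega\Lambda_\alpha\preceq\Lambda_\alpha$, whence $\Omega^{-1}\Lambda_\alpha\preceq\Lambda_\alpha$ and
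\begin{equation}\label{off}\Lambda_\alpha\preceq\sum_{\beta\notin\Q\alpha}[\Lambda_\beta,\Lambda_{\alpha-\beta}].\end{equation}

Let $\gamma\in\Q\alpha$ with $\gamma\neq0,-\alpha$. We expand $\Lambda_\alpha$ by \eqref{off} and use the Jacobi identity. Only brackets of independent weights appear, so $[\Lambda_\gamma,\Lambda_\alpha]\preceq\Lambda_{\alpha+\gamma}$.

Next, $[[\Lambda_\gamma,\Lambda_{-\gamma}],\Lambda_\alpha]\preceq\Lambda_\alpha$. This follows from \eqref{indep} if $\alpha\notin\Q\gamma$, and then from \eqref{off} if $\alpha\in\Q\gamma$. Finally $[\Lambda_0,\Lambda_0]\preceq\Lambda_0$ by the Jacobi identity. The hull is perfect by \eqref{off}, and $\s$ is generated by its root spaces.
\end{proof}

Let $\UU$ be the group generated by the $\exp\h_\beta$, $\beta\neq0$. It normalizes $\h$.

\begin{prop}\label{conj}
For $u\in\UU$, the pair $(uSu^{-1},uTu^{-1})$ is a seed with hull $\h$. In particular the $u\h_\alpha u^{-1}$, $\alpha\neq0$, are full, and the hull does not depend on $T$.
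\end{prop}
\begin{proof}
By induction we can assume $u=\exp y$ with $y\in\h_\beta$. The space $u\h_\alpha u^{-1}$ is full for $\alpha\notin\Q\beta$ by lemma \ref{nil}, and then for every $\alpha\neq0$ by \eqref{off}. So the conjugate pair is a seed whose hull contains $\h$. As $y$ has weight $\beta$ for it too, symmetry gives equality. The maximal split tori of $S$ are conjugate under the group generated by its root groups \cite{BT1}.
\end{proof}

\subsection{Elements normalizing the hull}

We call $g\in\GL(D)$ \emph{quadratic} if $(g-a)(g-b)=0$ with $a+b\neq0$. Put $\kappa=(a+b)^2/ab$. A direct computation gives an analogue of the relations between $\Ad$ and $\ad$ in \cite{IH3}:
\begin{equation}\label{Adad}
\partial_g:=\Ad g-\Ad g^{-1}=\frac{a+b}{ab}\ad g,\qquad\Ad g=1+\frac{\partial_g}2+\frac{\partial_g^2}{2\kappa}.
\end{equation}
Thus, when $\kappa\in F$, an $F$-subspace is stable under $\Ad g^{\pm1}$ if and only if it is stable under the derivation $\partial_g$.

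For a cocharacter $\eta$ of $\GL(D)$ and $j\neq0$, let $\kk_j$ be the space of full elements of $\eta$-weight $j$. Let $\kk(\eta)$ be the Lie algebra they generate. We say that $\eta$ is \emph{adapted} to the seed if $\h$ is $\eta$-graded, if $\eta$ acts on $\s$ like a nonzero rational cocharacter $\eta_0$ of $T$, and if one of the following holds:
\begin{itemize}
\item[($\alpha$)] the elements of $T(F)$ acting as elements of $\Gamma$ are Zariski dense in $T$;
\item[($\beta$)] the roots orthogonal to $\eta_0$ span a hyperplane.
\end{itemize}

\begin{prop}\label{ideal}
If $\eta$ is adapted, $\h$ is an ideal of $\kk(\eta)$. If moreover $\eta$ takes its values in $T$, then $\h=\kk(\eta)$.
\end{prop}
\begin{proof}
We first show that $\kk_j$ is $T$-graded. This is clear under ($\alpha$), so assume ($\beta$). For $\beta$ orthogonal to $\eta_0$, lemma \ref{nil} shows that $\ad x_{\pm\beta}$, and therefore $\ad h_\beta$, preserve $\kk_j$. So $\kk_j$ is graded by the torus $T'$ generated by $\eta$ and these coroots. This torus acts on $\s$ like $T$, and we identify their rational weights. If $x\in\kk_j$ has $T'$-weight $\alpha$ and $\beta\notin\Q\alpha$, then $[h_\beta,x]=[\ad x_\beta,\ad x_{-\beta}]x$ is full, as in \eqref{indep}. These $h_\beta$ span the Lie algebra of $T$, which proves the claim.

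The components of $x\in\kk_j$ of nonzero $T$-weight lie in $\h$. If $x$ has $T$-weight zero, some $\exp(ax)\in\Gamma$ with $a\neq0$ centralizes $T$. It normalizes $\h$, and so does $x$. Thus $\kk(\eta)$ normalizes $\h$, and lies in $\h$ when $\eta$ takes its values in $T$.

It remains to see that $\h\subset\kk(\eta)$. We have $\s\subset\kk(\eta)$, so $Q=\h/(\h\cap\kk(\eta))$ is an $\eta$-graded $\s$-module. For $\alpha\neq0$, the cocharacter $\eta$ acts trivially on $Q_\alpha$, so $\eta-\eta_0$ has weight $-\alpha(\eta_0)$ there. Since $\eta-\eta_0$ commutes with $\s$, the condition $Q_\alpha\neq0$ would make $\eta_0$ constant on the Weyl orbit of $\alpha$. This is impossible, and the $\h_\alpha$ generate $\h$.
\end{proof}

\begin{cor}\label{norm}
An element $g\in\Gamma$ normalizes $\h$ in each of the following cases.
\begin{enumerate}
\item It normalizes $\s$.
\item It is quadratic with $\kappa\in F$, and commutes with an adapted cocharacter.
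\item We have $g\eta g^{-1}=u\eta u^{-1}$, for some $u\in\UU$ and some cocharacter $\eta\neq0$ of $T$ satisfying {\rm($\beta$)}.
\end{enumerate}
\end{cor}
\begin{proof}
(1) is proposition \ref{conj}. In (2), $\partial_g$ preserves $\kk(\eta)$, hence its perfect ideal $\h$, and we apply \eqref{Adad}. In (3), $g\h g^{-1}=\kk(g\eta g^{-1})=\kk(u\eta u^{-1})=\h$ by propositions \ref{conj} and \ref{ideal}.
\end{proof}

\subsection{From the hull to the group}

\begin{lemma}\label{simple}
Let $\Gamma$ be irreducible, and generated by conjugates of a quadratic element $\si$ and at most one other quadratic element. If $\Gamma$ normalizes a hull $\h$, then $\g=\C\h$ is simple and acts irreducibly. The Zariski closure of $\Gamma$ has Lie algebra $\g$ or $\g\oplus\C$.
\end{lemma}
\begin{proof}
The radical of the perfect algebra $\g$ is a nil algebra normalized by $\Gamma$, hence zero. Let $\g_1$ be a simple ideal. By \eqref{Adad}, each generator is the sum of an element of $\g_1$ and of an element commuting with $\g_1$, and $\Gamma$ normalizes $\g_1$. By irreducibility $D=D_1\otimes D_2$, with $\g_1$ irreducible on $D_1$, and $\si=x\otimes1+1\otimes y$. As $\si$ is quadratic, $x$ or $y$ is a scalar. So all the conjugates of $\si$ act on the same factor. The other factor is irreducible under a single operator, hence is a line. It must be $D_2$, and $\g=\g_1$. Finally, $\g$ is spanned by logarithms of elements of $\Gamma$ and has normalizer $\g\oplus\C$.
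\end{proof}

\begin{prop}\label{type}
Let $\Gamma,\g,R,k$ be as in the introduction, and $A$ finitely generated. Assume that $\Gamma$ normalizes the hull of a seed $(S,T)$. Assume also that some $\theta\in\Gamma$ commutes with $T$, and that $R$ is integral over the ring generated by $A$ and the eigenvalues of $\Ad\theta^{\pm1}$ on $\g$. Then $F\subset k$, and $\Gamma$ is of arithmetic type.
\end{prop}
\begin{proof}
The nonzero ideal $\C\h$ is $\g$. Logarithms of unipotent elements of $\Gamma$ lie in $\g_k$. Therefore $A\subset k$, $\s\subset\h\subset\g_k$, and the rank is at least $2$.

Let $\CC\subset\End_k(\g_k)$ be the $A$-algebra of the endomorphisms preserving $\Lambda$. It contains $\Theta^{\pm1}$, where $\Theta=\Ad\theta$, and $a\ad\Lambda$ by proposition \ref{hull}. Let $Z$ be the center of $F[\Ad\Gamma]$. By Posner's theorem \cite{Ro}, this prime ring has a central simple localization, so $Z$ has field of fractions $k$. Now $\h$ is a $Z$-module. Hence the ring generated by $\ad\h$ is a $Z$-module, which spans $\End_k(\g_k)$ and lies in $F\CC$. It follows that any finite subset of $\End_k(\g_k)$ is sent into $\CC$ by some $c\in k^\times$.

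Let $A_1\subset k$ be the $A$-algebra of symmetric Laurent polynomials in the eigenvalues of $\Theta$. It is finitely generated, $R$ is integral over it, and $k$ is a finitely generated field. So $RA_1$ is a finite $A_1$-module, with generators $y_1,\dots,y_s$. Fix a basis $b_1,\dots,b_r$ of $\g_k$, and choose $c$ such that $\CC$ contains the scalars $cy_l$ and the $ce_{ij}$, where the $e_{ij}$ are the matrix units.

Then $\CC$ contains the scalar $c^2t$ for every entry $t$ of every power of $\Theta$. We now use a device of Razmyslov. A monomial symmetric function of the eigenvalues is a sum of determinants $\det(\Theta^{n_1}b_1,\dots,\Theta^{n_r}b_r)$, over the permutations of its exponents. Hence $c^{2r}A_1\subset\CC$, and $c^{2r+1}R\subset\CC$. By lemma \ref{nil}, the $\Lambda_\alpha$ with $\alpha\neq0$ are then full with respect to $R$, and so are the corresponding weight spaces of $\g_k$.

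We replace $A$ by $R$. The split group $S_0$ becomes a seed with hull $\g_k$. Its group $\UU$ contains the rational points of two opposite unipotent radicals, hence all the root groups of $\g_k$ \cite[6.2]{BT2}. For a maximal split torus containing $T$, every root has a Weyl conjugate which is nontrivial on $T$. By proposition \ref{conj}, all the root spaces and their $\UU$-conjugates are full. Every nilpotent element is $\UU$-conjugate into the sum of the positive root spaces, and we conclude by lemma \ref{nil}.
\end{proof}

\section{A computation on four strands}

In \S\S3--5, $q$ is either transcendental or of order $e\geq5$, $e\neq6$. We put $K=\Q(q)$ and $A=\Z[q+q^{-1}]$. The $\si_i$ are quadratic with $\kappa\in F$.

\subsection{Preliminaries}

The affine Hecke algebra is the quotient of $K\widehat B_n$ by \eqref{hecke}. Its elements $L_1=\tau$ and $L_{j+1}=q^{-1}\si_jL_j\si_j$ commute, and $H_n$ is its quotient by $\tau=1$. A module has the \emph{weight} $(i_1,\dots,i_n)$ if the $L_j$ have a joint generalized eigenspace with eigenvalues $q^{i_j}$. We use the following standard facts \cite{Ar,Gr}.
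\begin{itemize}
\item The weights of a Specht module are the residue sequences of the standard tableaux. A Specht module which is alone with its multiset of residues is simple and projective.
\item A simple module is determined by its weights with their multiplicities. Hence it carries an invariant nondegenerate Hermitian form, for $q\mapsto q^{-1}$. Its \emph{twisted dual}, the contragredient tensored by $\si_i\mapsto-q$, has the opposite weights.
\item For $n=2$, the simple module of weight $(i,i)$ is the Kato module. It has dimension $2$, and $L_1,L_2$ are not semisimple on it. The simple modules of weight $(i,i\pm1)$ have dimension $1$.
\item For $n=3$ and $j=i\pm1$, the multiplicities satisfy $[iij]+[jii]=2[iji]$.
\end{itemize}
In a Hermitian module $Y$, the full elements lie in the $F$-form $\mathfrak u(Y)$ of $\gl(Y\otimes\C)$. So, within a nil algebra, an element of $\mathfrak u(Y)$ in the complex span of the full elements is full. For a Lagrangian subspace $X\subset Y$, we write $\zz_X=\mathfrak u(Y)\cap\Hom(Y/X,X)$.

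\subsection{A seed of rank two or three}

Let $\widetilde Y$ be a Hermitian module over the affine Hecke algebra, whose weights are
\begin{itemize}
\item[(a)] $(0,0,1,1)$ four times and $(0,1,0,1)$ twice, or
\item[(b)] $(0,0,j)$, $(0,j,0)$, $(j,0,0)$, twice each, with $q^j\neq1,q^{\pm1}$.
\end{itemize}
Let $Y_1,Y_2$ be the first two weight spaces, $Y=Y_1\oplus Y_2$, and $\eps$ the projector on $Y_1$. Put $N=L_1-1$, and assume $N^2Y=0$. Then $Y_1$ is a sum of Kato modules for $L_1,\si_1$, on which $L_1L_2=1$. The elements $x=\eps N$ and $f=\si_1x\si_1^{-1}$ generate a split $\sl_2$ over $F$, supported on $Y_1$. Let $\eta$ be its coroot.

The group $C=\langle L_2,\si_2,\si_3,\dots\rangle$ preserves $Y$ and commutes with $N$. From $\si_2L_2\si_2=qL_3$ and \eqref{hecke} we get, on $Y$,
\begin{equation}\label{inter}[\si_2,\eps]^2=\frac{(qL_2-L_3)(qL_3-L_2)}{(L_3-L_2)^2}.\end{equation}

\begin{lemma}\label{local}
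Let $\Gamma\subset\mathrm U(Y)$ be normalized by $C$, with $x$ and $f$ full. Then $\SU(Y)$ is a seed. When $q^j=-1$, it has to be replaced by a split subgroup of type $\Sp_4$, normalized by $C$. In all cases $\eta$ is a cocharacter of the seed satisfying {\rm($\beta$)}.
\end{lemma}
\begin{proof}
Let $X=NY$. In case (b), $[\si_2,\eps]$ is invertible by \eqref{inter}, exchanges $Y_1$ and $Y_2$, and commutes with $N$. So $X$ is an irreducible $C$-module of dimension $2$. In case (a), $X$ has the weight $(0,1,1)$ twice and does not have $(1,1,0)$. The relation on multiplicities shows that $X$ is irreducible of dimension $3$. In both cases $X$ is Lagrangian. We identify $\Hom(Y/X,X)$ with $\End(X)N$.

Let $J\subset\End(X)$ be the span of the $C$-conjugates of $\eps$. Then $JN$ is spanned by full elements. Assume first that we are not in the case $q^j=-1$. The generators of $C$ are then quadratic on $X$, so $J$ is a module over the Lie algebra they generate. Up to scalars, this irreducible Lie algebra contains an idempotent of rank one, so it contains $\sl(X)$. As $\eps$ is not a scalar and has nonzero trace, $J=\End(X)$. Thus $\zz_X$ is full.

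We have $NfN=c\,\eps N$ with $c\neq0$. So some linear combination $f'$ of $C$-conjugates of $f$ maps $X$ isomorphically onto $Y/X$. For small $t\neq0$, the subspace $\exp(tf')X$ is transverse to $X$. By Zariski density, so is $X'=\gamma X$ for some $\gamma\in\Gamma$. Now $\zz_X$ and $\zz_{X'}$ are full. The other root spaces of $\SU(Y)$ are brackets of non-opposite root spaces in these two, so they are full as well.

Assume now $q^j=-1$. The module $\widetilde Y$ is simple, because $L_1,\si_1$ act irreducibly on $Y_1$ and the weight spaces are linked by invertible intertwiners. It is isomorphic to its twisted dual. This gives a bilinear form, nondegenerate on $Y$, preserved by $C$ up to scalars, and preserved by $x$ and $f$. It is alternating since $x$ has rank one. We replace $\Gamma$ by its subgroup generated by the conjugates of $\exp(\mathfrak ax)$ and $\exp(\mathfrak af)$, which lies in $\Sp(Y)$.

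By irreducibility, the three components of $\eps$ under $\ad\si_2$ are nonzero. So $\dim J\geq3$, and $JN$ is the Siegel radical of $\mathfrak{sp}(Y)$. We conclude as before. The resulting form of $\Sp_4$ is split, since the flag $NY_1\subset X$ is rational.

Finally, $\eta$ has coordinates $(1,1,0)$ in type $C_3$, or $(1,0)$ in type $C_2$.
\end{proof}

\section{Generic $q$}

We prove theorem \ref{th1}. The Specht module $Y=S^{((2),(2))}$ of $\widehat H_4$ is simple, projective, and of type (a). Its twisted dual is $Y^\vee=S^{((1,1),(1,1))}$.

\begin{lemma}\label{contains}
If $|\mu|\geq2$, the restriction of $D^{(\mu,\nu)}$ to $\widehat H_4$ contains $Y$ or $Y^\vee$.
\end{lemma}
\begin{proof}
Consider the weight which lists each content of a standard tableau of $\mu$ twice, and then the contents of a standard tableau of $\nu/\mu$. It occurs in $S^{(\mu,\nu)}$. Any other bipartition in which it occurs has a first component larger than $\mu$. The other composition factors of $S^{(\mu,\nu)}$ are labelled by less dominant bipartitions \cite{Ar}, so the weight occurs in $D^{(\mu,\nu)}$. It begins with $(0,0,1,1)$ or $(0,0,-1,-1)$.
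\end{proof}

\subsection{The image in $Y$}

As an $\widehat H_3$-module, $Y$ has two composition factors. Both are isomorphic to the $3$-dimensional module $E=D^{((1),(2))}$. The element $z=L_4-q$ commutes with $\widehat H_3$ and is nonzero. So $Y$ is free of rank $3$ over $K[z]/(z^2)$, with $Y/zY\simeq E$, and $I=zY$ is Lagrangian.

Let $\rr=z\,\sl(E)$. The generators of $\widehat B_3$ are quadratic, and $\si_1$ is a multiple of a pseudo-reflection on $E$. As in lemma \ref{local}, it follows that $\rr$ is an irreducible $\widehat B_3$-module.

\begin{lemma}\label{generic}
For the image of $\widehat B_3$ in $\GL(Y)$, the space $\rr\cap\zz_I$ and the element $x=\eps N$ are full.
\end{lemma}
\begin{proof}
The composition factors of $Y$ under $C_0=\langle L_2,\si_2\rangle$ are lines, so its commutator subgroup $U$ is unipotent. Let $\mathfrak l$ be the Lie ring generated by $\log U$, and $\partial=\partial_{\si_2}$. On the image of $\partial$, the operator $\Ad\si_2+\Ad\si_2^{-1}$ is the scalar $-q-q^{-1}$. Hence $\partial\mathfrak l$ is an $A$-module contained in $\mathfrak l$, and it is full by lemma \ref{nil}. Let $\mathfrak v$ be the complex Lie algebra it generates.

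Let $P$ be an eigenprojector of $\si_2$. As $q$ has infinite order, the Lie algebra of the closure of $C_0$ contains $P$ and $\eps$ up to scalars. Thus $[P,\eps]\in\C\mathfrak l$. It follows that $\mathfrak v$ contains $y_+=P\eps(1-P)$ and $y_-=(1-P)\eps P$. Note that $[P,\eps]^2=-y_+y_--y_-y_+$.

The space $Y_1$ is a tensor product of two Kato modules, with $L_2=1-N$ and $L_3=q-z$. By \eqref{inter}, $[P,\eps]^2$ acts on it as a unit times $z-qN$, whose square $-2qNz$ is nonzero. Therefore
$$[y_+,[y_+,y_-]]=-2y_+y_-y_+\neq0 .$$
This element is traceless over $K[z]/(z^2)$. It vanishes on $E$, since a nil algebra in dimension $3$ has class at most $2$. So $\mathfrak v\cap\rr\neq0$, and by irreducibility $\rr$ is spanned by full elements.

On $E$, \eqref{inter} shows that $y_+y_-+y_-y_+$ is a nonzero multiple of $N$. One of the two terms vanishes there, being nilpotent and supported on a line. So $[y_+,y_-]$ agrees on $E$ with a nonzero multiple of $x$. Both are traceless over $K[z]/(z^2)$, hence $x$ belongs to the nil algebra $\mathfrak v+\rr$, which is spanned by full elements.
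\end{proof}

By lemma \ref{local}, $\SU(Y)$ is a seed for the image of $\widehat B_4$ in $\GL(Y)$.

\subsection{Separation of the blocks}

The simple $\widehat H_3$-modules are $E$, its twisted dual, and those with $\tau=1$. Choose a nonzero $y\in\rr\cap\zz_I$, and a conjugate $\tau'$ of $\tau$ in $\widehat B_3$ which does not fix it. Take the commutators of $\tau'$ with braids of $\widehat B_3$ acting as $\exp(ay)$. They act trivially on all the simple $\widehat H_3$-modules, and as $\exp(a(\Ad\tau'-1)y)$ on $Y$. Let $\mathcal N$ be their normal closure in $\widehat B_4$.

The simple $\widehat H_4$-modules other than $Y,Y^\vee$ have $|\mu|\leq1$. They restrict semisimply to $\widehat H_3$, because the restriction of their Specht modules has simple Specht factors lying in distinct blocks. So $\mathcal N$ is unipotent on all the other blocks, and some term of its derived series is trivial on them.

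On $Y$, the elements of $\zz_I$ that are full for $\mathcal N$ form a nonzero subspace. It is stable under a Levi subgroup $\SL(I)$, which is generated by unipotent groups that are full for $\widehat B_4$. Hence it is $\zz_I$. The same holds for an opposite conjugate, so $\SU(Y)$ is a seed for $\mathcal N$. Commutators with the unipotent elements of $\mathcal N$ in $\SL(I)$ give nonzero elements of $\zz_I$ that are full for the derived subgroup, and we can iterate.

We conclude that $S=\SU(Y)$ is a seed in every $\widehat H_4$-module containing $Y$ or $Y^\vee$. It acts naturally on the block of $Y$, dually on the block of $Y^\vee$, and trivially elsewhere.

\subsection{Proof of theorem \ref{th1}}

By lemma \ref{contains}, $S$ is a seed in $D=D^{(\mu,\nu)}$. Its Lie algebra is normalized by $\widehat B_4$ and by the $\si_i$ with $i\geq5$, so its hull $\h$ is too.

The element $[\tau-1,\si_1(\tau-1)\si_1^{-1}]$ of $\widehat H_2$ normalizes $\h$, being a bracket of logarithms of elements of $\widehat B_2$. It is supported on the Kato block, and is an $F$-multiple of the derivative of a cocharacter $\eta$, which acts on $Y$ as in lemma \ref{local}. So $\eta$ is adapted. It commutes with $\si_4$, which therefore normalizes $\h$ by corollary \ref{norm}(2).

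We now apply lemma \ref{simple} and proposition \ref{type}, with $\theta=1$. The traces are integral over $A$, because the Hecke algebra is a finite $\Z[q^{\pm1}]$-module. The invariant Hermitian form gives $k\subset F$. \qed

\section{Roots of unity}

We prove theorem \ref{th2} for $e\neq2$. Now $F\neq\Q$ is totally real, and $A$ is its ring of integers.

\subsection{Preliminaries}

We use three results on arithmetic groups.
\begin{itemize}
\item In an isotropic absolutely almost simple $F$-group, finite index subgroups of the integral points of opposite maximal unipotent subgroups generate an arithmetic subgroup \cite{Ve1,BM}.
\item An infinite normal subgroup of an irreducible lattice of real rank at least $2$ has finite index \cite[ch.~IV]{Ma}.
\item The linear representations of such an arithmetic lattice are virtually algebraic \cite[ch.~VIII]{Ma}.
\end{itemize}

\begin{lemma}\label{rigid}
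Let $\Delta\subset G(\Z)$ be Zariski dense in a connected $\Q$-group $G$. Let $\pi:G\to G'$ be onto a semisimple group whose $\Q$-simple factors have real rank at least $2$. If $\pi(\Delta)$ is arithmetic, the closure of $\Delta\cap\ker\pi$ has finite index in $\ker\pi$.
\end{lemma}
\begin{proof}
This closure $G''$ is normal in $G$, and $\pi(\Delta)$ maps to $G/G''$ with dense image. Superrigidity gives $\dim G/G''\leq\dim G'$.
\end{proof}

The $L_j$ have finite order on the Wenzl modules \cite{We}, hence so do the full twists $\delta_j\in B_j$. Up to a character of finite order, the Specht modules of hooks have the same composition factors as the exterior powers of the Burau representation.

Put $\chi(\la)=\la_1-\la_l+l$, where $l$ is the number of rows. Let $\mathcal E$ be the set of $e$-regular partitions with $l\leq e$ and with $\la_2-\la_e\leq1$ or $\la_1-\la_{e-1}\leq1$. Such a partition is the $e$-regularization of the hook with first row $\la_1$, respectively $1+\la_e$. So $D^\la$ is exterior \cite{Ja}. Let $\XX$ be the set of $e$-regular $\la\notin\mathcal E$ with $\chi(\la)>e$.

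We call \emph{minimal} the following $e$-cores, and their Specht modules:
$$(e-b,2,1^b)\ \ (1\leq b\leq e-3),\qquad(e+1,2),\qquad(2,2,1^{e-1}).$$

\begin{lemma}\label{comb}
If $\la\in\XX$ is not minimal, the restriction of $D^\la$ to $H_{|\la|-1}$ has a composition factor labelled in $\XX$.
\end{lemma}
\begin{proof}
Call a removable node \emph{free} if no addable node of the same residue lies above it. Free nodes are normal. By \cite{Br}, it suffices to find a free node whose removal stays in $\XX$. The highest removable node is in a row $r<e$, and is free.

\emph{Case $l>e$.} If removing this node destroys regularity, the last node of row $r+e-1$ is removable and free. We continue until regularity is kept. The result has more than $e$ rows, hence is in $\XX$, unless $\la=(2,2,1^{e-1})$.

\emph{Case $l=e$.} Every removal is regular, and the highest node works except in two situations.

In the first, $r=1$, $\la_1=c+2$ and $\la_{e-1}=c>\la_e$. The node $(e-1,c)$ has content $c+1-e$. The addable nodes above it have content $c+2$ or in $[c+3-e,c]$.

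In the second, $r=2$, $\la_1=\la_2=c+2$ and $\la_{e-1}=\la_e=c$. The node $(e,c)$ has content $c-e$. The addable nodes above it have content $c+2$ or in $[c+2-e,c-1]$.

In both situations the node is free, and its removal stays in $\XX$. When it empties row $e$, the result has $\chi=e+1$.

\emph{Case $l<e$.} Here $\XX$ consists of the non-hooks with $\chi>e$. The highest node works unless $r=1$ and $\chi(\la)=e+1$. We then take the last node of the lowest row $s$ with $\la_s\geq2$. The contents of the addable nodes above it exceed its own by a number in $[2,e+1]$. The value $e$ would require $s=l$ and an addable node in row $2$ with $\la_2=\la_1$, so the node is free. Its removal does not decrease $\chi$, and gives a non-hook unless $\la$ is minimal.
\end{proof}

\subsection{A subgroup on $e+1$ strands}

Let $E=S^{(e,1)}$. The $s_i=q^{-1}\si_i$ act on it as pseudo-reflections, with roots $a_1,\dots,a_e$. The span $V_j$ of $a_1,\dots,a_{j-1}$ is the Burau module of $B_j$, and is degenerate only for $j=e$. We have $V_e=v^\perp=V_{e-1}\oplus Kv$ with $v$ isotropic. The plane $\Pi=V_{e-1}^\perp$ is hyperbolic.

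We follow the method of \cite{Ve2}. Written in the $s_i$, the full twist $\delta_{e-1}$ acts by $q$ on $V_{e-1}$ and trivially on $\Pi$. Its commutator with $s_{e-1}$ therefore lies in the Heisenberg group $U$ attached to $v$. This commutator is not central in $U$, because $s_{e-1}$ does not preserve $V_{e-1}$.

The algebra $\Q B_e$ acts on $v^\perp/Kv$ as $\End_K(v^\perp/Kv)$. Indeed this module is absolutely irreducible, and $s_1-1$ has rank one with a trace generating $K$. So the image of $B_e$ contains a lattice of $U$. Conjugating by $s_e$ gives a lattice of an opposite group. Hence the image of $B_{e+1}$ is commensurable with $G_0(A)$, where $G_0=\SU(E)$.

The non-Wenzl simple $H_{e+1}$-modules are the $\Lambda^jE$ with $0<j<e$, twisted by a character. They are projective. We let $G_0$ act on every $H_{e+1}$-module through $\Lambda^j$ on these blocks, and trivially on the other blocks.

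A power of $\delta_e$ is trivial on the Wenzl modules and is a transvection on $E$. Some term of the derived series of its normal closure is then trivial on the other blocks, and has infinite image on $E$. By the normal subgroup theorem, \emph{the image of $B_{e+1}$ in any module contains a finite index subgroup of $G_0(A)$.} We put $G_1=\SU(\Pi)\simeq\SL_2$, and denote its coroot by $\eta$.

\subsection{The minimal modules}

\begin{lemma}\label{minimal}
Let $M$ be a minimal $H_m$-module. The image of $B_m$ is commensurable with $G_M(A)$, for an absolutely almost simple group $G_M\subset\SU(M)$ of $F$-rank at least $2$. Moreover $G_1$ acts nontrivially on $M$, and $\delta_{m-1}$ has infinite order.
\end{lemma}
\begin{proof}
By twisted duality we can leave out $(2,2,1^{e-1})$. We put $b=0$ for $(e+1,2)$, and $\nu=(e-1-b,1^b)$ in all cases. The algebra $H_{e-1}$ is semisimple. The space $\widetilde Y=\Hom_{H_{e-1}}(S^\nu,M)$ is a module over the affine Hecke algebra generated by $q^{b+1}L_e,\si_e,\dots,\si_{m-1}$. Reading the residues of the skew shape, we find that it is of type (a) if $b=0$, and of type (b) with $j=b+1$ otherwise. Some weight ends with two equal entries, so $L_m$ and $\delta_{m-1}$ are not semisimple.

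Among the $\Lambda^jE$ with $0<j<e$, only $\Lambda^{b+1}E$ occurs in $M$. The group $G_1$ acts on it through $\Lambda^bV_{e-1}\otimes\Pi\simeq S^\nu\otimes\Pi$, and trivially on the complement. So $Y_1$ is a sum of copies of $\Pi$, we have $N^2Y=0$, and $x,f$ generate the Lie algebra of $G_1$ in $M$.

We apply lemma \ref{local} to the braids whose action is supported on $S^\nu\otimes Y$ and comes from $\mathrm U(Y)$. It gives a seed in $M$, containing $\eta$ and normalized by the $\si_i$ with $i\geq e+1$. Its hull is $\kk(\eta)$. Thus $\UU$ contains the rational points of the two unipotent subgroups of $G_0$ defined by $\eta$. These generate a group which is $2$-transitive on the isotropic lines of $E$. By corollary \ref{norm}(3), $B_{e+1}$ normalizes the hull too. We conclude by lemma \ref{simple} and proposition \ref{type}, with $\theta=1$, noting that the determinant has finite order.
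\end{proof}

\begin{prop}\label{rootseed}
Let $D$ be a complex $H_n$-module with a composition factor which is neither Wenzl nor exterior. For some $m\in\{e+2,e+3\}$, there is a seed in $D$ which acts through $H_m$, is normalized by $B_m$, and to which $\eta$ is adapted.
\end{prop}
\begin{proof}
By lemma \ref{comb}, some minimal module occurs in a restriction of $D$. Let $m$ be the least degree for which this happens. As an $H_m$-module, $D=D'\oplus D''$. Here $D'$ is a sum of minimal modules, and by the same lemma $D''$ has only Wenzl and exterior factors.

Let $G\subset\prod G_M$ be the $F$-group generated by the $B_m$-conjugates of $G_1$ acting on $D'$. It maps onto each $G_M$, so it is semisimple. The image of $B_m$ meets $G(A)$ in a normal subgroup $\Delta$, which is Zariski dense after restriction of scalars to $\Q$. By the normal subgroup theorem, $\Delta$ has arithmetic projections to the $G_M$. We add the simple factors of $G$ one at a time. Lemma \ref{rigid} shows that $\Delta$ meets the new factor in an infinite group, which then has finite index. So $\Delta$ is arithmetic in $G$.

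As $e\nmid m-1$, the twist $\delta_{m-1}$ has finite order on the Burau module, hence on all the composition factors of $D''$. Take the normal closure of a suitable power. Some term $\mathcal N$ of its derived series is trivial on $D''$, and has infinite image on each $M$ by lemma \ref{minimal}.

Let $S$ be a simple factor of $G$, acting trivially on $D''$. The commutators of $\mathcal N$ with $\Delta\cap S$ generate a finite index subgroup of $S(A)$. So $S$ is a seed. It satisfies ($\alpha$), because $A^\times$ is infinite.

By \eqref{Adad}, $B_m$ normalizes $\s$, hence $\h$. The Lie algebra of $G_1$ is generated by logarithms of elements of $B_m$, so $\h$ is $\eta$-graded. Finally $\eta$ acts nontrivially on $\s$, since the conjugates of $G_1$ generate $G$.
\end{proof}

\subsection{Proof of theorem \ref{th2}}\label{end}

We take the seed of proposition \ref{rootseed}; note that $m<n$. The $\si_i$ with $i\geq m$ commute with $\eta$. The generator $\si_0$ commutes with the $B_m$-conjugate of $\eta$ carried by the strands $2,\dots,e+2$. By corollary \ref{norm}, $\Gamma$ normalizes the hull, and lemma \ref{simple} applies.

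Let $\zeta$ be the generator of the center of $\widehat B_n$ which has degree $n$ in $\tau$, and put $\theta=\tau^n\zeta^{-1}\in\widetilde B_n$. It commutes with $\si_2,\dots,\si_{n-1}$. So it commutes with a conjugate of the seed under $B_n$, which has the same hull. It remains to check the integrality hypothesis of proposition \ref{type}.

We extend $D$ trivially to $\widetilde B_n\times\langle\zeta\rangle$, and induce to $\widehat B_n$. The eigenvalues $Q_i$ of $\tau$ are $n$-th roots of those of $\theta$. The induced representation factors through an Ariki--Koike algebra, which is a finite module over $\Z[q^{\pm1},Q_i^{\pm1}]$ \cite{AK}. Hence the eigenvalues of all the elements of $\Gamma$ are integral over this ring.

Since $\det\theta$ is a root of unity, a power of each $Q_i^{\pm1}$ is a product of eigenvalues of $\Ad\theta$ on $\End(D)$. As $\g$ generates $\End(D)$, these are products of eigenvalues of $\Ad\theta$ on $\g$. This is the required integrality. \qed

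\section{Special situations}

\subsection{The case $q=-1$}

We take $A=\Z$. Tensoring by the sign, we can assume $(\si_i-1)^2=0$. The algebra $H_5$ has three simple modules: the trivial one, the symplectic Burau module $E$ of dimension $4$, and the primitive part of $\Lambda^2E$. The image of $B_5$ in $\Sp_4(\Z)$ has finite index \cite{AC}.

The Zariski closure $G$ of $B_5$ in $H_5^\times$ is connected, and is an extension of $\Sp_4$ by a unipotent group $U$. By lemma \ref{rigid}, the image of $B_5$ is dense in $U$. So it contains a lattice of $U$, and is arithmetic in $G$.

The closure of $B_3$ contains a subgroup $\SL_2$, which maps onto a long root subgroup of $\Sp_4$. Let $\eta$ be its coroot, and $S$ a Levi subgroup of $G$ containing it. Then $\eta$ satisfies ($\beta$).

Let $D$ be as in theorem \ref{th2} or \ref{th3}, and choose a subdiagram of type $A_4$. If $S$ acted trivially, the image of $B_5$ would be solvable, hence cyclic. All the generators would then have the same image, contradicting $\dim D>1$. So $S$ is a seed.

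The Lie algebra of $U$ is full and $T$-graded. As in proposition \ref{ideal}, it normalizes $\h$, and hence so does $B_5$. Since $\h=\kk(\eta)$, every element commuting with $B_3$ normalizes $\h$. By conjugation, the same holds for an element commuting with two adjacent generators of a chain of type $A$, once this chain contains the $A_4$ and normalizes $\h$.

This criterion reaches all the generators of $\widetilde B_n$, and of the Artin groups of type $E_6,E_7,E_8$. It also reaches those of the braid group of $G_{34}$. Its diagram \cite{BeMi,Be} is a chain of five nodes, with a sixth node joined only to the second and the third.

For $\widetilde B_n$ we conclude as in \S\ref{end}, which completes theorem \ref{th2}. For the exceptional groups, the Hecke algebra is a finite $\Z$-module; see \cite{MP} for $G_{34}$. So lemma \ref{simple} and proposition \ref{type} apply with $\theta=1$. This proves theorem \ref{th3}. \qed

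\subsection{Other groups containing braids}

\begin{theo}
Let $e\notin\{1,3,4,6\}$ and $n\geq e+5$. Let $\Gamma\subset\GL(D)$ be generated by a representation of $B_n$ satisfying \eqref{hecke}, and by finitely many elements commuting with $\si_2,\dots,\si_{n-2}$. Assume that $\Gamma$ is irreducible, that its traces are algebraic integers, and that its Zariski closure has a simple Lie algebra modulo scalars. If $D$ has an $H_n$-composition factor which is neither Wenzl nor exterior (for $e=2$, one of dimension greater than $1$), then $\Ad\Gamma$ is arithmetic.
\end{theo}
\begin{proof}
We have seen that $B_n$ normalizes the hull of a seed carried by at most $e+3$ strands. We conjugate this seed so that it avoids the first and the last strand. The other generators then centralize it, and proposition \ref{type} applies with $\theta=1$.
\end{proof}

The hypothesis on the generators holds for the braid groups of a surface of any genus, and for its mapping class group with $n$ marked points.

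\begin{thebibliography}{BeMi}
\bibitem[AC]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).
\bibitem[Ar]{Ar} S. Ariki, \emph{Representations of quantum algebras and combinatorics of Young tableaux}, AMS, 2002.
\bibitem[AK]{AK} S. Ariki, K. Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr\mathfrak S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994).
\bibitem[BM]{BM} Y. Benoist, S. Miquel, \emph{Arithmeticity of discrete subgroups containing horospherical lattices}, Duke Math. J. 169 (2020).
\bibitem[Be]{Be} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).
\bibitem[BeMi]{BeMi} D. Bessis, J. Michel, \emph{Explicit presentations for exceptional braid groups}, Experiment. Math. 13 (2004).
\bibitem[BBB]{BBB} V. Bharathram, J. Birman, T. Brendle, \emph{The Burau representation of the braid group is faithful for $n=4$}, arXiv:2607.05283.
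\bibitem[BT1]{BT1} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).
\bibitem[BT2]{BT2} A. Borel, J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973).
\bibitem[BMR]{BMR} M. Brou\'e, G. Malle, R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. reine angew. Math. 500 (1998).
\bibitem[BMM]{BMM} O. Brunat, K. Magaard, I. Marin, \emph{Image of the braid groups inside the finite Iwahori--Hecke algebras}, arXiv:1401.0913.
\bibitem[Br]{Br} J. Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type A}, Proc. London Math. Soc. 77 (1998).
\bibitem[CV]{CV} I. Chatterji, T. N. Venkataramana, \emph{Discrete linear groups containing arithmetic groups}, arXiv:0905.1813.
\bibitem[FLW]{FLW} M. Freedman, M. Larsen, Z. Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. 228 (2002).
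\bibitem[Gr]{Gr} I. Grojnowski, \emph{Affine $\widehat{\sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras}, arXiv:math/9907129.
\bibitem[Ja]{Ja} G. James, \emph{The decomposition matrices of $\GL_n(q)$ for $n\leq10$}, Proc. London Math. Soc. 60 (1990).
\bibitem[Ma]{Ma} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[IH2]{IH2} I. Marin, \emph{Infinitesimal Hecke algebras II}, arXiv:0911.1879.
\bibitem[IH3]{IH3} I. Marin, \emph{Infinitesimal Hecke algebras III}, arXiv:1012.4424.
\bibitem[MP]{MP} I. Marin, G. Pfeiffer, \emph{The BMR freeness conjecture for the 2-reflection groups}, Math. Comp. 86 (2017).
\bibitem[Mc]{Mc} C. McMullen, \emph{Braid groups and Hodge theory}, Math. Ann. 355 (2013).
\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. 152 (1992).
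\bibitem[Ro]{Ro} L. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.
\bibitem[Se]{Se} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.
\bibitem[Ti]{Ti} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris 283 (1976).
\bibitem[Va]{Va} L. Vaserstein, \emph{The structure of classical arithmetic groups of rank greater than one}, Mat. Sb. 91 (1973).
\bibitem[Ve1]{Ve1} T. N. Venkataramana, \emph{On systems of generators of arithmetic subgroups of higher rank groups}, Pacific J. Math. 166 (1994).
\bibitem[Ve2]{Ve2} T. N. Venkataramana, \emph{Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. 179 (2014).
\bibitem[Vi]{Vi} E. Vinberg, \emph{Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR Izv. 5 (1971).
\bibitem[We]{We} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988).
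\end{thebibliography}

\end{document}
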